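\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\II}{I\!I}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\half}{\tfrac12}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\title{Closed isothermic surfaces of higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct closed embedded isothermic surfaces of every genus $g\geq2$ that do not have constant mean curvature in any space-form. Indeed, we find all isothermic surfaces which are close to the Lawson surface $\xi_{g,1}$ and share its reflection symmetries: their mean curvature can be freely prescribed along two curvature lines. Among them, special isothermic surfaces of every type $d$ occur. The special surfaces are dense, but the generic surface is not special.
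\end{abstract}
\maketitle

\section*{Introduction}

A surface in $S^3$ is isothermic if it carries a holomorphic quadratic differential whose trajectories are curvature lines. The local theory of such surfaces goes back to Darboux and Bianchi and now forms a chapter of integrable systems \cite{CGS,Her}. Far less is known about \emph{closed} isothermic surfaces, although they arise naturally. They are the immersions at which the projection to Teichm\"uller space drops rank \cite{BPP}, and they are the closed membranes whose equilibrium stress is not determined by shape, load and mean stress \cite{Smy}. In genus one there is a good supply: tori of revolution, tori of constant mean curvature, the tori of Bernstein \cite{Ber}, and those with planar curvature lines from which Bobenko--Hoffmann--Sageman-Furnas built the first compact Bonnet pairs \cite{BHS}.

In genus $g\geq2$ the quadratic differential has zeros, and the only closed examples known to us have constant mean curvature in some space-form. Such are the surfaces of Lawson \cite{Law} and Kapouleas \cite{Kap} and their relatives \cite{BHeS,HHT}. They solve an elliptic equation and come in finite-dimensional families.

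Burstall and Santos \cite{BS12} placed constant mean curvature at the foot of a hierarchy. An isothermic surface has a pencil of flat connections $\D+t\eta$, and is \emph{special of type $d$} if these have a parallel section which is polynomial of degree $d$ in $t$. Type $1$ corresponds to constant mean curvature, and type $2$ to the surfaces that Darboux met in deforming quadrics. Locally, Darboux transforms climb this hierarchy, but they seldom close up. This leaves some basic questions. Is there a closed isothermic surface of higher genus beyond type $1$? Does every type occur? Must such a surface be special, as a torus of constant mean curvature must be of finite type \cite{PS}? If not, how much of the moduli space do the special surfaces see?

We address these questions in every genus $g\geq2$. The Lawson surface $\xi_{g,1}$ is generated by reflections from a quadrilateral of curvature lines with one umbilic vertex. Let $\Gamma$ be the union of the two sides that miss this vertex. We prove the following.
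\begin{enumerate}
\item The isothermic surfaces near $\xi_{g,1}$ with the same reflections are parametrised by the restriction of their mean curvature to $\Gamma$. This may be any small smooth function compatible with the reflections (Theorem~\ref{th:moduli}). Thus there are closed embedded isothermic surfaces of genus $g$ depending on two arbitrary functions of one variable.
\item For each $d\geq1$, some of these are real analytic and special of type $d$, but of no lower type (Theorem~\ref{th:types}).
\item The special surfaces are dense in this family for the $C^\infty$ topology, yet form a meagre subset (Theorem~\ref{th:dense}).
\end{enumerate}
By stereographic projection, all these surfaces can be viewed in $\R^3$.

The method is as follows. The mean curvature of an isothermic surface obeys a hyperbolic equation whose characteristics are the curvature lines. Its coefficients blow up at the umbilic, but we show in section~\ref{sec:def} that the characteristic problem with data on $\Gamma$ is still well posed. This turns the isothermic condition into a non-local problem of prescribed mean curvature. The implicit function theorem applies to that problem, thanks to the computation of the nullity of $\xi_{g,1}$ by Kapouleas--Wiygul \cite{KW}.

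In section~\ref{sec:rec}, we attach to each solution an operator $A$ on $\Gamma$ with discrete spectrum. The surface is special exactly when the coefficient $L$ of its Hopf differential lies in a finite-dimensional $A$-invariant subspace, and the least such dimension is the least type. The same operator shows that our surfaces are smooth at their umbilics. In section~\ref{sec:special}, we produce special surfaces by truncating the spectral expansion of $L$.

The recursion behind $A$ is the one used in \cite{BS14} to generate formal conserved quantities; we add boundary conditions and study its spectrum. The density theorem is an analogue of the approximation of periodic potentials by finite-gap ones \cite{MO}.

\section{Preliminaries}

\subsection{Isothermic and special isothermic surfaces}\label{sec:iso}

Write $\R^{4,1}=\R^4\oplus\langle w\rangle$ with $(w,w)=-1$, and set $(x\wedge y)\psi=(x,\psi)y-(y,\psi)x$. Let $f:\Sigma\to S^3\subset\R^4$ be an immersion of an oriented surface, with unit normal $N$, fundamental forms $I,\II$ and mean curvature $H$. Put
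\[
F=f+w,\qquad Z=N+HF.
\]
We identify a holomorphic quadratic differential with its real part, a symmetric $2$-tensor that is trace-free and divergence-free.

\begin{definition}
$f$ is \emph{isothermic} if some non-zero holomorphic quadratic differential $q$ on $\Sigma$ commutes with $\II$. In this case, write $q=I(Q\,\cdot,\cdot)$ and $\eta=F\wedge\D F\circ Q$. Then $f$ is \emph{special of type $d$} if it has a \emph{polynomial conserved quantity} of degree $d$: a polynomial $p(t)=\sum_{k=0}^dp_kt^k$ with $p_k:\Sigma\to\R^{4,1}$, $p_d\neq0$ and $(\D+t\eta)p(t)=0$. The least such $d$ is the \emph{exact type} of $f$.
\end{definition}

These notions are M\"obius invariant. The top coefficient $p_d$ is a constant multiple of $Z$, and a surface of constant mean curvature in any space-form is special of type $1$ \cite[Propositions~2.2, 2.5]{BS12}.

Off the zeros of $q$ there are coordinates with $q=\D u^2-\D v^2$ and $I=\rho^2(\D u^2+\D v^2)$. Set $\theta=\log\rho$, $W_1=F_u/\rho$, $W_2=F_v/\rho$, and define $L$ by $\II-HI=Lq$. The principal curvatures are $k_1,k_2=H\pm L/\rho^2$, and the Gauss and Codazzi equations are
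\begin{gather}
\theta_{uu}+\theta_{vv}=\rho^{-2}L^2-\rho^2(1+H^2),\label{eq:gauss}\\
L_u=\rho^2H_u,\qquad L_v=-\rho^2H_v.\label{eq:codazzi}
\end{gather}
For $\psi:\Sigma\to\R^{4,1}$, we call $S=(\psi,F)$, $X=(\psi,W_1)$ and $Y=(\psi,W_2)$ the \emph{components} of $\psi$. Then
\begin{equation}\label{eq:eta}
\eta\psi=\rho^{-1}(SW_1-XF)\D u-\rho^{-1}(SW_2-YF)\D v.
\end{equation}
We have $\D\eta=0$, $\eta\wedge\eta=0$ and $\eta Z=0$. Since $\D Z=F\,\D H-\rho^{-1}L(W_1\D u-W_2\D v)$,
\begin{equation}\label{eq:Z}
\D Z+\eta\psi=0\quad\Longleftrightarrow\quad (S,X,Y)=(L,\rho H_u,-\rho H_v).
\end{equation}
In this situation,
\begin{equation}\label{eq:dH}
\D H=(\psi,\D F\circ Q).
\end{equation}

A central role is played by the linear hyperbolic system
\begin{equation}\label{eq:hyp}
X_v=\theta_uY,\qquad Y_u=\theta_vX.
\end{equation}
It says precisely that the two forms
\begin{equation}\label{eq:forms}
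\rho(X\D u+Y\D v),\qquad \rho^{-1}(X\D u-Y\D v)
\end{equation}
are closed. By \eqref{eq:codazzi}, $(\rho H_u,-\rho H_v)$ is a solution, for which these forms are $\D L$ and $\D H$. Again, suppose that $\D\psi+\eta\hat\psi=0$ for some $\hat\psi$. Then \eqref{eq:eta}, together with $(W_1)_v=\theta_uW_2$ and $(W_2)_u=\theta_vW_1$, shows that the components of $\psi$ satisfy \eqref{eq:hyp} and $\D S=\rho(X\D u+Y\D v)$.

\subsection{The Lawson surfaces}

Fix $g\geq2$ and set $n=g+1$. Let $G\subset\mathrm O(4)$ be generated by the reflections in the four walls, or \emph{mirrors}, of the tetrahedron
\[
\{(z_1,z_2)\in S^3\subset\mathbb C^2:\ 0\leq\arg z_1\leq\pi/n,\ 0\leq\arg z_2\leq\pi/2\}.
\]
We let $G$ act on $\R^{4,1}$ by fixing $w$. Lawson's surface $\xi_{g,1}$ is a minimal embedding $f_0:\Sigma\to S^3$ of a closed surface of genus $g$. Suitably placed, it is $G$-invariant and meets the tetrahedron in a quadrilateral $R$ with one side in each mirror \cite{Law,KW,BHeS}. One vertex $U$ of $R$ has angle $\pi/n$ and the others are right angles. Thus $G$ acts on $\Sigma$ with fundamental domain $R$.

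Map $R$ conformally to a rectangle $[0,a]\times[0,b]$, with coordinates $(u,v)$, so that $U=(a,b)$. Put
\[
O=(0,0),\qquad\Gamma_1=[0,a]\times\{0\},\qquad\Gamma_2=\{0\}\times[0,b],\qquad\Gamma=\Gamma_1\cup\Gamma_2.
\]
There is a holomorphic coordinate $z$ centred at $U$ with
\[
(a-u)+i(b-v)=re^{i\phi}=z^{n/2}.
\]
Write the metric of $f_0$ as $I_0=\rho_0^2(\D u^2+\D v^2)$. Near $U$, $\rho_0$ is $r^{-\beta}$ times a smooth positive function of $z$, where
\[
\beta=1-2/n\in(0,1).
\]

\begin{lemma}\label{lem:jacobi}
$f_0$ has no non-zero $G$-invariant Jacobi field.
\end{lemma}
\begin{proof}
Kapouleas and Wiygul \cite{KW} prove that $\xi_{g,1}$ has nullity $6$. Thus taking normal components is a $G$-equivariant isomorphism from $\mathfrak o(4)$ to the space of Jacobi fields. An element of $\mathfrak o(4)$ that commutes with a reflection annihilates the normal of its mirror, and our four normals span $\R^4$.
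\end{proof}

\subsection{Conformal structures and boundary data}

Fix $\chi\in C_c^\infty(0,b)$ with integral $1$. For small $m\in\R$, set $\tilde v=v+m\int_0^v\chi$ and
\[
I_m=\rho_0^2(\D u^2+\D\tilde v^2),\qquad q_m=\D u^2-\D\tilde v^2.
\]
These extend to smooth $G$-invariant tensors on $\Sigma$. For the conformal structure of $I_m$, $q_m$ is holomorphic and vanishes only on the orbit of $U$, to order $n-2$. Invariance under the rotations about $U$ forces any invariant holomorphic quadratic differential to vanish there to at least this order. It is therefore a constant real multiple of $q_m$.

Call a $G$-equivariant immersion \emph{normalised} if it is conformal for some $I_m$. This only fixes the parametrisation. Indeed, an equivariant immersion near $f_0$ makes $R$ into a conformal rectangle of modulus $(b+m)/a$ for a unique small $m$, and the conformal map to $(R,I_m)$ extends over $\Sigma$ by reflection.

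For a normalised isothermic immersion with $q=q_m$, the formulae of section~\ref{sec:iso} hold in the coordinates $(u,\tilde v)$. However, \eqref{eq:hyp} and \eqref{eq:forms} are unchanged when $v$ is reparametrised with $Y\D v$ held fixed. For these two we may therefore use $(u,v)$, whatever the value of $m$.

Let $C^1(\Gamma)$ be the space of continuous functions on $\Gamma$ that are $C^1$ on each side. For $l\geq1$, let $E^l$ be the space of continuous functions on $\Gamma$ whose restriction to each side, extended evenly about both ends, is of Sobolev class $W^{l,2}$. Denote its norm by $\|\cdot\|_l$. Then $E^\infty=\bigcap E^l$ is the space of restrictions to $\Gamma$ of smooth $G$-invariant functions on $\Sigma$.

Fix $\alpha=1/4$. Functions in $E^{l+2}$ are of class $C^{l+1,\alpha}$ on each side, and $E^2$ embeds compactly in $C^1(\Gamma)$.

\section{Isothermic deformations of the Lawson surfaces}\label{sec:def}

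\subsection{A singular Goursat problem}

The coefficients of \eqref{eq:hyp} have size $1/r$ near $U$, which is just too singular for the usual iteration. We are saved by the inequality $\beta<1$.

\begin{lemma}\label{lem:goursat}
Let $\theta=\log\rho_0+\sigma$ with $\sigma\in C^1(\Sigma)$. Given continuous functions $X_0$ on $\Gamma_1$ and $Y_0$ on $\Gamma_2$, there are unique continuous functions $X,Y$ on $R\setminus\{U\}$ with
\[
X=X_0(u)+\int_0^v\theta_uY\,\D v,\qquad Y=Y_0(v)+\int_0^u\theta_vX\,\D u.
\]
The operator $(X_0,Y_0)\mapsto(X,Y)$ is bounded for the supremum norms, with a bound depending only on $\|\sigma\|_{C^1}$, and it depends smoothly on $\sigma$.
\end{lemma}
\begin{proof}
On each rectangle $[0,u]\times[0,v]$ that misses $U$, this is a Volterra system with bounded coefficients, whence uniqueness.

Put $\bar u=a-u$ and $\bar v=b-v$. Since $|\D z|=O(r^{-\beta})|\D u+i\D v|$,
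\[
\theta_u=\beta\bar u/r^2+O(r^{-\beta}),\qquad\theta_v=\beta\bar v/r^2+O(r^{-\beta}).
\]
Choose $\gamma\in(\beta,1)$ and $\Lambda>0$, and set
\[
\vartheta=\tfrac\pi4+\gamma(\phi-\tfrac\pi4),\qquad\varpi=\exp\bigl(-\Lambda(\bar u^{1-\beta}+\bar v^{1-\beta})\bigr).
\]
As $0\leq\phi\leq\pi/2$, both $\cos\vartheta$ and $\sin\vartheta$ are bounded below by a positive constant. Give pairs of bounded continuous functions the equivalent norm whose unit ball is
\[
|X|\leq\varpi\cos\vartheta,\qquad|Y|\leq\varpi\sin\vartheta.
\]

Let $(X,Y)$ lie in this ball. Along the segment from $(u,v)$ to $(u,0)$, $\varpi$ decreases and $\phi$ increases, with $\D\phi=\bar u\,\D\bar v/r^2$. Also $r^{-\beta}\varpi\leq\bar v^{-\beta}\varpi=\varpi_v/(\Lambda(1-\beta))$. Hence
\[
\Bigl|\int_0^v\theta_uY\,\D v\Bigr|\leq\beta\varpi\int_\phi^{\pi/2}\sin\vartheta\,\D\phi+\frac C\Lambda\varpi\leq\Bigl(\frac\beta\gamma+\frac{C'}\Lambda\Bigr)\varpi\cos\vartheta.
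\]
In the same way,
\[
\Bigl|\int_0^u\theta_vX\,\D u\Bigr|\leq\beta\varpi\int_0^\phi\cos\vartheta\,\D\phi+\frac C\Lambda\varpi\leq\Bigl(\frac\beta\gamma+\frac{C'}\Lambda\Bigr)\varpi\sin\vartheta.
\]
So the integral operator $K$ is a contraction for large $\Lambda$, and $1-K$ is invertible. The same estimates show that $K$ is a continuous affine function of $\sigma$. Thus $(1-K)^{-1}$ is a smooth function of $\sigma$.
\end{proof}

For such a solution, the closed forms \eqref{eq:forms} are bounded with respect to $I_0$, because $\rho$ is bounded below. Their primitives therefore extend to $G$-invariant Lipschitz functions on $\Sigma$.

Given $h\in C^1(\Gamma)$, take $X_0=\rho h_u$ and $Y_0=-\rho h_v$. Let $\cH(\sigma,h)$ be the primitive of the second form that restricts to $h$ on $\Gamma$. This defines a smooth map, linear in $h$, with values in the invariant Lipschitz functions.

\subsection{Existence and uniqueness}

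\begin{proposition}\label{prop:ift}
There are a ball $\cB$ about $0$ in $C^1(\Gamma)$, a bounded neighbourhood $\cU$ of $f_0$ among equivariant $C^{2,\alpha}$ maps, and a smooth map $\cB\to\cU$, $h\mapsto f_h$, with the following properties.
\begin{enumerate}
\item $f_h$ is a normalised isothermic embedding, with $q=q_m$ and $H|_\Gamma=h$. Its functions $H$ and $L$ are Lipschitz on $\Sigma$.
\item Any smooth normalised isothermic immersion in $\cU$ with $H|_\Gamma=h\in\cB$ equals $f_h$. Its quadratic differential is necessarily a multiple of $q_m$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $(f,m)$ near $(f_0,0)$, define $\sigma$ by $e^{2\sigma}=\half|\D f|_m^2$, where a subscript $m$ refers to $I_m$. Let $\nu_m(f)$ be the cross product, in $T_fS^3$, of the images under $\D f$ of an oriented $I_m$-orthonormal frame. Consider the equations
\begin{equation}\label{eq:system}
\Delta_mf+|\D f|_m^2f=2\cH(\sigma,h)\,\nu_m(f),\qquad\int_\Sigma\bigl\langle(\D f,\D f),q_m\bigr\rangle_m\D A_m=0.
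\end{equation}
Both sides of the first are equivariant $C^{0,\alpha}$ sections of $f^*TS^3$, and all terms depend smoothly on $(f,m,h)$.

The first equation makes the tension field of $f$ orthogonal to $\D f$. So the trace-free part of $(\D f,\D f)$ is holomorphic and, being invariant, is a multiple of $q_m$. The second equation makes this multiple vanish. Thus \eqref{eq:system} says that $f$ is conformal for $I_m$ and has mean curvature $\cH(\sigma,h)$.

At $h=0$ we have $\cH=0$. The linearisation of \eqref{eq:system} in $(f,m)$ at $(f_0,0)$ is therefore the Jacobi operator of the harmonic map $f_0$, acting on equivariant sections, bordered by one row and one column. It is Fredholm of index zero.

Let $(\dot f,\dot m)$ lie in its kernel. Linearising the argument just given, we see that this variation preserves conformality and minimality to first order. So $(\dot f,N)$ is an invariant Jacobi field, and it vanishes by Lemma~\ref{lem:jacobi}. Hence $\dot f=\D f_0(\xi)$ for a vector field $\xi$, and the Lie derivative $\mathcal L_\xi I_0$ has the same trace-free part as $2\dot m\rho_0^2\chi\,\D v^2$. Pair both with $q_0$ and integrate over $\Sigma$. The first gives zero, since $q_0$ is divergence-free, and the second gives $-2a|G|\dot m$. So $\dot m=0$ and $\xi$ is a conformal vector field, which vanishes because $g\geq2$.

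The implicit function theorem now provides a locally unique solution $(f_h,m_h)$ of \eqref{eq:system} for each small $h$. Being close to $f_0$, $f_h$ is an embedding.

We claim that $f_h$ is isothermic. Its mean curvature is Lipschitz, so $f_h\in W^{3,p}$ for all $p<\infty$, and the Codazzi equation $\operatorname{div}(\II-HI)=\D H$ holds almost everywhere. Let $L$ be a primitive of the first form in \eqref{eq:forms}. Then
\[
\operatorname{div}(Lq_m)=\rho^{-1}(X\D u-Y\D v)=\D H.
\]
Thus $\II-HI-Lq_m$ is an invariant holomorphic quadratic differential, and so a constant multiple of $q_m$. Adding this constant to $L$ gives $\II-HI=Lq_m$. This proves (1).

For (2), let $f\in\cU$ be smooth, normalised and isothermic with differential $q$. The Hopf differential of $f_0$ is a non-zero multiple of $q_0$, so, if $\cU$ is small, each side of $R$ contains a non-umbilic point of $f$. Near such a point, $q=\lambda(\II-HI)$ for a real function $\lambda$. The reflection in that side takes $q$ to a holomorphic differential of the same form, hence to a constant multiple of $q$. The constant is $1$, since $\lambda$ does not vanish identically on the side.

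So $q$ is invariant and is a multiple of $q_m$. Now $(\rho H_u,-\rho H_v)$ solves \eqref{eq:hyp} on $R\setminus\{U\}$, whence $H=\cH(\sigma,h)$ by Lemma~\ref{lem:goursat}. Thus $(f,m)$ solves \eqref{eq:system} and $f=f_h$.
\end{proof}

From now on, $\rho,\theta,H,L,\eta$ and so on are those of $f_h$. For $h=0$, $L$ is a non-zero constant $L_0$.

\subsection{Regularity away from the umbilics}

Let $\Sigma^\circ$ be the complement in $\Sigma$ of the orbit of $U$.

\begin{lemma}\label{lem:reg}
Let $l\geq0$ and $h\in\cB\cap E^{l+2}$. On each compact subset of $\Sigma^\circ$, the functions $H,L$ are of class $C^{l+1,\alpha}$ and $f_h,\theta$ are of class $C^{l+3,\alpha}$. Their norms are bounded in terms of $l$, the subset and $\|h\|_{l+2}$.
\end{lemma}
\begin{proof}
For small $\delta>0$, reflection identifies the rectangles
\[
[-\delta,a+\delta]\times[-\delta,b-\delta],\qquad[-\delta,a-\delta]\times[-\delta,b+\delta]
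\]
with compact subsets of $\Sigma^\circ$, on which $\theta$ is even about the sides of $R$. Solve \eqref{eq:hyp} on them with the data given by the even extension of $h$.

The solution respects the reflections. For example, $(-X,Y)(2a-u,v)$ solves \eqref{eq:hyp} with the same data as $(X,Y)$ on the characteristics $v=0$ and $u=a$, so the two agree. The primitives of \eqref{eq:forms} on these rectangles are therefore the invariant functions $L$ and $H$.

Suppose that $f_h$ is $C^{k+2,\alpha}$ on $\Sigma^\circ$ for some $k\leq l$, as it is for $k=0$. The coefficients and data of the Volterra system are then $C^{k,\alpha}$, and hence so are $X,Y$. Thus $H,L$ are $C^{k+1,\alpha}$, and the Schauder estimates for \eqref{eq:system} make $f_h$ of class $C^{k+3,\alpha}$. This proves the assertions about $H,L,f_h$ by induction, and that about $\theta$ follows from \eqref{eq:gauss}. Each step comes with a bound.
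\end{proof}

\section{The recursion operator}\label{sec:rec}

The coefficients of a conserved quantity satisfy $\D p_k+\eta p_{k-1}=0$. We now turn this recursion into an operator on $\Gamma$. Throughout this section, $h\in\cB\cap E^2$.

\subsection{Construction of the operator}

On $\Gamma_1$, a prime denotes $\partial/\partial u$, we write $W=W_1$ and $k=k_1$, and upper signs apply. On $\Gamma_2$, a prime denotes $\partial/\partial\tilde v$, we write $W=W_2$ and $k=k_2$, and lower signs apply. Along each side, the other tangent vector $W_i$ is the constant normal of the mirror, so that
\[
F'=\rho W,\qquad N'=-\rho kW,\qquad W'=\rho(kN-F+w).
\]

\begin{lemma}\label{lem:A}
For each $s\in E^3$, there are a unique $\hat s\in E^1$ and a unique continuous $\psi:\Gamma\to\R^{4,1}$ such that $(\psi,F)=s$, $(\psi,N)(O)=0$, $\psi$ is orthogonal along each side to the normal of its mirror, and
\begin{equation}\label{eq:rec}
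\psi'=\mp\rho^{-1}\bigl(\hat sW-\rho^{-1}\hat s'F\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Put $\tau=(\psi,N)$ and $\omega=(\psi,w)$. Pairing \eqref{eq:rec} with $F,N,w,W$ in turn, we see that it amounts to
\begin{gather*}
(\psi,W)=s'/\rho,\qquad\tau'=-ks',\qquad\omega'=\mp\hat s'/\rho^2,\\
\omega=s-k\tau+\rho^{-1}(s'/\rho)'\pm\hat s/\rho^2.
\end{gather*}
The first two equations determine $(\psi,W)$ and $\tau$, and the last defines $\omega$. Write $s=\rho y$ and $\hat s=\rho\hat y$. The third equation then reads
\begin{equation}\label{eq:B1}
\mp2\hat y'=y'''+(2\theta''-\theta'^2)y'+(\theta'''-\theta'\theta'')y+\rho(1+k^2)s'-\rho k'\tau.
\end{equation}
Since $s'$ vanishes at $O$ on both sides, $\psi$ is continuous at $O$ exactly when $\omega$ is. That is,
\begin{equation}\label{eq:B2}
2\hat y=y_{vv}-y_{uu}+(\theta_{vv}-\theta_{uu})y\quad\text{at }O.
\end{equation}
Equations \eqref{eq:B1} and \eqref{eq:B2} determine $\hat y\in E^1$.
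\end{proof}

\begin{definition}
We write $\psi=\psi_s$ and $\hat s=As$, and call $A:E^3\to E^1$ the \emph{recursion operator} of $f_h$.
\end{definition}

Taking $\psi=-w$, we see that $A1=0$.

\subsection{Spectral projections}

A function on $\Gamma$ is the restriction of a unique function of the form $y_1(u)+y_2(\tilde v)$. Let $A_0$ act on such sums by $\half(\partial_{\tilde v}^2-\partial_u^2)$. The leading terms of \eqref{eq:B1} and \eqref{eq:B2} are those of $A_0$, so that
\begin{equation}\label{eq:A0B}
\rho^{-1}A\rho=A_0+B,
\end{equation}
with $B$ given by the remaining terms. The remaining terms of \eqref{eq:B1} are odd about the ends of each side and contain at most one derivative of $y$. By Lemma~\ref{lem:reg}, when $h\in E^{l+2}$, $B$ is thus a \emph{bounded} operator on $E^1,\dots,E^{l+1}$, with norm bounded in terms of $\|h\|_{l+2}$.

\begin{lemma}\label{lem:proj}
Let $h$ range over a subset of $\cB$ which is bounded in $E^{l+2}$. For all sufficiently large $j$, there are spectral projections $P_j$ and $\Pi_j$ of $A$, of ranks $2j+1$ and $1$, such that:
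\begin{enumerate}
\item the images of the $P_j$ increase with $j$ and contain the constants, and
\[
\|P_js-s\|_1\leq Cj^{-1}\|s\|_2,\qquad\|P_js\|_{l+3}\leq C\|s\|_{l+3};
\]
\item the functions $e_j=\Pi_j\bigl(\rho\cos(j\pi u/a)\bigr)$ are eigenvectors of $A$, with distinct non-zero eigenvalues;
\item $P_j,\Pi_j:E^1\to E^3$ depend continuously on $h$, for the $C^1$ topology.
\end{enumerate}
The projections do not depend on $l$. The constant $C$ and the threshold for $j$ depend only on $l$ and the bound for $\|h\|_{l+2}$.
\end{lemma}
\begin{proof}
The operator $A_0$ has the basis of eigenfunctions
\[
1,\qquad\cos(j\pi u/a),\qquad\cos\bigl(j\pi\tilde v/(b+m)\bigr)\qquad(j\geq1).
\]
Their eigenvalues are $0$, $\lambda_j=\half(j\pi/a)^2$ and $\lambda_{-j}=-\half(j\pi/(b+m))^2$. Define the norm of $E^{l+1}$ by coefficients in this basis; such norms are equivalent, uniformly in $m$. Then $A_0$ is self-adjoint on $E^{l+1}$ with domain $E^{l+3}$, and we can argue as in \cite[Chapter~V, \S4]{Kato}.

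Let $\ell_{\pm j}$ be the vertical line in $\mathbb C$ midway between $\lambda_{\pm j}$ and $\lambda_{\pm(j+1)}$. A point $t\in\ell_{\pm j}$ is at distance at least $c(j+|\operatorname{Im}t|)$ from the spectrum of $A_0$. For large $j$, the Neumann series therefore gives
\[
\|(t-A_0-B)^{-1}-(t-A_0)^{-1}\|\leq C(j+|\operatorname{Im}t|)^{-2}.
\]
Let $P_j$ be the Riesz projection of $A$ for the part of its spectrum between $\ell_{-j}$ and $\ell_j$, and $\Pi_j$ that for the part between $\ell_{j-1}$ and $\ell_j$. These are real operators. Let $P_j^0,\Pi_j^0$ be the corresponding projections of $A_0$. Integrating along the lines, we find that, on $E^{l+1}$ and likewise on $E^1$,
\[
\|\rho^{-1}P_j\rho-P_j^0\|+\|\rho^{-1}\Pi_j\rho-\Pi_j^0\|\leq C/j.
\]
This gives the ranks and (2). It also gives the first estimate in (1), since $\|P_j^0y-y\|_1\leq Cj^{-1}\|y\|_2$. Moreover, $P_j$ is uniformly bounded on $E^{l+1}$ and commutes with $A$, so
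\[
\|P_js\|_{l+3}\leq C\bigl(\|P_jAs\|_{l+1}+\|P_js\|_{l+1}\bigr)\leq C\|s\|_{l+3}.
\]

Finally, $(f_h,m_h)$ is continuous in $h$. Interpolating with the bounds of Lemma~\ref{lem:reg}, we see that $\theta\in C^3$ and $k\in C^1$ on each side of $\Gamma$ are continuous in $h$ too. Hence so is $A:E^3\to E^1$, and (3) follows from the contour integrals for the projections.
\end{proof}

\subsection{Conserved quantities}

The point of our boundary conditions is that data on $\Gamma$ give rise to sections over the whole closed surface.

\begin{lemma}\label{lem:ext}
Let $V\subset E^3$ be a finite-dimensional $A$-invariant subspace. The $\psi_s$, $s\in V$, extend uniquely to equivariant $C^1$ maps $\Psi_s:\Sigma\to\R^{4,1}$, linear in $s$, with
\begin{equation}\label{eq:Psi}
\D\Psi_s+\eta\Psi_{As}=0.
\end{equation}
The components $X,Y$ of $\Psi_s$ are the solution of \eqref{eq:hyp} with data $s'/\rho$.
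\end{lemma}
\begin{proof}
Since $\D\eta=0$ and $\eta\wedge\eta=0$, the connection $\Psi\mapsto\D\Psi+\eta\Psi\circ A$ on the trivial bundle with fibre $\operatorname{Hom}(V,\R^{4,1})$ is flat. By \eqref{eq:eta} and \eqref{eq:rec}, $s\mapsto\psi_s$ is parallel along $\Gamma$. It therefore extends to a parallel section $\Psi$ over $R$.

Let $\mathbf n$ be the normal of the mirror containing a side of $R$. Along that side, $\mathbf n$ is orthogonal to $F$ and to the tangent of the side. So $\eta$, evaluated on this tangent, annihilates $\mathbf n$, and $(\Psi_s,\mathbf n)$ is constant along the side.

The constant is zero on $\Gamma_1$ and $\Gamma_2$ by construction. Each of the other two sides meets $\Gamma$ at a point where $\mathbf n=\pm W$, and there $(\psi_s,W)=s'/\rho=0$. Thus, along every side, $\Psi_s$ is fixed by the corresponding reflection.

It follows that $\Psi_s$ extends to a continuous equivariant map on $\Sigma$. As $\eta$ is equivariant, \eqref{eq:Psi} holds on each image of $R$, and hence on $\Sigma$. The last assertion follows from the remark that ends section~\ref{sec:iso}.
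\end{proof}

We write $L$ also for its restriction to $\Gamma$.

\begin{theorem}\label{th:criterion}
$f_h$ is smooth and special if and only if $L$ lies in a finite-dimensional $A$-invariant subspace of $E^3$. In this case $f_h$ is real analytic, and its exact type is
\[
\dim\langle L,AL,A^2L,\dots\rangle.
\]
\end{theorem}
\begin{proof}
Suppose that $V=\langle L,AL,\dots\rangle\subset E^3$ has finite dimension $d$. The components $X,Y$ of $\Psi_L$ and the pair $(\rho H_u,-\rho H_v)$ solve \eqref{eq:hyp} with the same data. They therefore coincide, and then $(\Psi_L,F)=L$ on $\Sigma$. By \eqref{eq:Z},
\begin{equation}\label{eq:ZL}
\D Z+\eta\Psi_L=0.
\end{equation}

In any holomorphic coordinate $z$ on $\Sigma$, consider the Lipschitz vector $\mathbf u=(f,f_z,H,\Psi)$, where $f=f_h$. Equations \eqref{eq:system}, \eqref{eq:dH} and \eqref{eq:Psi} express $\mathbf u_{\bar z}$ as a real analytic function of $z$ and $\mathbf u$. This system is elliptic, so $\mathbf u$ is smooth and then real analytic \cite{Mor}.

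Let $\mu$ be the minimal polynomial of $A|_V$, which is monic of degree $d$. Then $s(t)=\mu(t)(t-A)^{-1}L$ is a polynomial of degree $d-1$ with coefficients in $V$. Set
\[
p(t)=\mu(t)Z+\Psi_{s(t)}.
\]
Using $\eta Z=0$, \eqref{eq:Psi} and \eqref{eq:ZL}, we have
\[
(\D+t\eta)p(t)=\mu(t)\D Z+\eta\Psi_{(t-A)s(t)}=\mu(t)(\D Z+\eta\Psi_L)=0.
\]
So $f_h$ is special of type $d$.

Conversely, let $f_h$ be smooth, with a polynomial conserved quantity $p(t)$ of degree $d$. Scale it so that $p_d=Z$. Since $Z$ is equivariant, we may average over $G$ and assume that $p(t)$ is equivariant.

Let $\mu(t)=(p(t),N)(O)$, a monic polynomial of degree $d$, and expand
\[
p(t)/\mu(t)=Z+\sum_{i\geq1}r_it^{-i}.
\]
The $r_i$ are equivariant and satisfy
\[
(r_i,N)(O)=0,\qquad\D Z+\eta r_1=0,\qquad\D r_i+\eta r_{i+1}=0.
\]
Put $s_i=(r_i,F)|_\Gamma$, so that $(r_i,W)=s_i'/\rho$. Then $s_1=L$ by \eqref{eq:Z}, and $s_{i+1}=As_i$ by the uniqueness in Lemma~\ref{lem:A}. The coefficient of $t^{-1}$ in the product of $\mu(t)$ with our series vanishes, which says that $\mu(A)L=0$. Thus $\langle L,AL,\dots\rangle$ has dimension at most $d$.
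\end{proof}

\subsection{Regularity at the umbilics}

We can now describe the moduli space.

\begin{theorem}\label{th:moduli}
Let $g\geq2$. The map $h\mapsto f_h$ is a homeomorphism, for the $C^\infty$ topologies, from $\cB\cap E^\infty$ onto a neighbourhood of the Lawson surface in the space of smooth normalised isothermic immersions $\Sigma\to S^3$. Its inverse is $f\mapsto H|_\Gamma$.

Each $f_h$ is an embedding. Unless $h$ is constant, $f_h$ is not special of type $1$, and so does not have constant mean curvature in any space-form.
\end{theorem}
\begin{proof}
Let $h\in\cB\cap E^\infty$. We first extend Lemma~\ref{lem:ext} to all $s\in E^\infty$.

Let $s$ lie in the image of some $P_j$, with $j$ large. By \eqref{eq:eta} and \eqref{eq:Psi}, the $I_0$-norm of $\D\Psi_s$ is bounded by a multiple of the components of $\Psi_{As}$. By Lemma~\ref{lem:goursat}, these are bounded by $C\|As\|_2$. Also $|\Psi_s(O)|\leq C\|s\|_3$. Hence
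\[
\|\Psi_s\|_{C^1(\Sigma)}\leq C\|s\|_4,
\]
with $C$ independent of $j$.

For any $s\in E^\infty$, Lemma~\ref{lem:proj}(1) and interpolation show that $P_js\to s$ in every $E^l$. So we may define $\Psi_s=\lim\Psi_{P_js}$. The estimate and the conclusions of Lemma~\ref{lem:ext} pass to the limit. Since $L\in E^\infty$, we get \eqref{eq:ZL} as before, and so \eqref{eq:dH} holds with $\psi=\Psi_L$.

Now suppose that, on all of $\Sigma$, $f_h$ is $C^{i+1,\alpha}$ and every $\Psi_s$ is $C^i$. This is true for $i=1$. Then $\eta$ and $\D F\circ Q$ are $C^i$. So every $\Psi_s$ is $C^{i+1}$ by \eqref{eq:Psi}, $H$ is $C^{i+1}$ by \eqref{eq:dH}, and $f_h$ is $C^{i+2,\alpha}$ by \eqref{eq:system}. By induction, $f_h$ is smooth.

Each step involves only finitely many norms of $h$ and $s$. Thus bounded sets in $E^\infty$ give bounded sets in $C^\infty(\Sigma)$. As $h\mapsto f_h$ is continuous into $C^{2,\alpha}$, it is continuous into $C^\infty$. Proposition~\ref{prop:ift} now yields the first statement, and that $f_h$ is an embedding.

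Finally, suppose that $f_h$ is special of type $1$. After averaging, it has an equivariant conserved quantity $p_0+tZ$. The constant vector $p_0$ is fixed by $G$, so it is a multiple of $w$. By \eqref{eq:Z}, $L=(p_0,F)$ is constant, and so is $H$ by \eqref{eq:codazzi}.
\end{proof}

\begin{remark}
If $h$ vanishes near $O$, then $H$ vanishes near $O$ in $\Sigma$, by uniqueness in the Goursat problem. So there are closed embedded isothermic surfaces of every genus $g\geq2$ which are minimal on an open set without being minimal.
\end{remark}

\section{Closed special isothermic surfaces of type $d$}\label{sec:special}

By \eqref{eq:codazzi}, $h'=\pm\rho^{-2}L'$ on $\Gamma$. To find special surfaces, we must choose $h$ so that $L$ lies in a spectral subspace of $A$. Since $\rho$ and $A$ themselves depend on $h$, this is a fixed point problem. We solve it with Schauder's theorem, noting that closed balls in $E^2$ are convex and compact in $C^1(\Gamma)$.

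\subsection{Existence of every type}

\begin{theorem}\label{th:types}
For all $g\geq2$ and $d\geq1$, there are closed, embedded, real analytic surfaces of genus $g$ in $S^3$ which are special isothermic of exact type $d$. They can be found arbitrarily $C^\infty$-close to $\xi_{g,1}$.
\end{theorem}
\begin{proof}
For $d=1$, take $f_0$. Otherwise, let $\cK\subset\cB$ be a small closed ball about $0$ in $E^2$. Choose a set $J$ of $d-1$ integers so large that Lemma~\ref{lem:proj} applies on $\cK$, and choose non-zero real numbers $c_j$, $j\in J$.

For $h\in\cK$, define a function $T(h)$ on $\Gamma$ by
\[
T(h)(O)=0,\qquad T(h)'=\pm\rho^{-2}\sum_{j\in J}c_je_j',
\]
where $\rho$ and the $e_j$ are those of $f_h$. The map $T$ is continuous for the $C^1$ topology, and $\|T(h)\|_2\leq C\max|c_j|$. For small $c_j$, it therefore maps $\cK$ to itself and has a fixed point $h$.

For this $h$ we have, on $\Gamma$,
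\[
L=c_0+\sum_{j\in J}c_je_j
\]
with $c_0$ constant. As the $c_j$ tend to $0$, so does $h$, and $c_0\to L_0\neq0$. So, for small $c_j$, $L$ is a sum of $d$ eigenvectors of $A$ with distinct eigenvalues. By Theorem~\ref{th:criterion}, $f_h$ is real analytic and of exact type $d$.

Lastly, if $h$ is bounded in $E^{l+2}$, then \eqref{eq:A0B} and the eigenvalue equation bound the $e_j$ in $E^{l+3}$. Then $\|h\|_{l+3}\leq C\max|c_j|$. By induction, $h\to0$ in $E^\infty$ as the $c_j$ tend to $0$, and $f_h\to f_0$ smoothly by Theorem~\ref{th:moduli}.
\end{proof}

The conserved quantities here are equivariant, so their constant terms are multiples of $w$. By \cite[Theorem~2.6]{BS12} and the discussion following it, the case $d=2$ thus provides closed embedded surfaces in $S^3$, of every genus $g\geq2$, which are special isothermic in the classical sense of Darboux and Bianchi and do not have constant mean curvature.

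\subsection{Density}

\begin{theorem}\label{th:dense}
For every $h\in\cB\cap E^\infty$, $f_h$ is a limit in $C^\infty(\Sigma)$ of special isothermic embeddings $f_{h_j}$. On the other hand, the $h$ for which $f_h$ is special form a meagre subset of $\cB\cap E^\infty$.
\end{theorem}
\begin{proof}
Let $\cK\subset\cB$ be a small closed ball about $h$ in $E^2$. For $\tilde h\in\cK$, let $\rho$ and $P_j$ be those of $f_{\tilde h}$. Define functions $s=s(\tilde h)$ and $T_j(\tilde h)$ on $\Gamma$ by
\begin{align*}
s(O)&=0,& s'&=\pm\rho^2h',\\
T_j(\tilde h)(O)&=h(O),& T_j(\tilde h)'&=\pm\rho^{-2}(P_js)'.
\end{align*}
Thus $(T_j(\tilde h)-h)'=\pm\rho^{-2}(P_js-s)'$. By Lemma~\ref{lem:proj}(3), $T_j$ is continuous for the $C^1$ topology.

Since $h$ is smooth, Lemma~\ref{lem:reg} bounds $s$ in $E^{l+3}$ whenever $\tilde h$ is bounded in $E^{l+2}$. Take $l=0$ and interpolate between the two estimates of Lemma~\ref{lem:proj}(1). This gives
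\[
\|T_j(\tilde h)-h\|_2\leq Cj^{-1/2},
\]
uniformly on $\cK$. So, for large $j$, $T_j$ has a fixed point $h_j\in\cK$, and $h_j\to h$ in $E^2$.

For the surface $f_{h_j}$ we have $L'=\pm\rho^2h_j'=(P_js)'$. The image of $P_j$ contains the constants, so it contains $L$. By Theorem~\ref{th:criterion}, $f_{h_j}$ is special and real analytic; in particular, $h_j\in E^\infty$.

Suppose that the sequence $(h_j)$ is bounded in $E^{l+2}$. Then the $s(h_j)$ are bounded in $E^{l+3}$. By Lemma~\ref{lem:proj}(1), so are the $P_js(h_j)$, and hence so are the $h_j=T_j(h_j)$. By induction, $(h_j)$ is bounded in every $E^l$, so $h_j\to h$ in $E^\infty$. Theorem~\ref{th:moduli} now gives $f_{h_j}\to f_h$ in $C^\infty$.

Finally, if $f_h$ is special, then it is real analytic, and $h|_{\Gamma_1}$ is a real analytic function of $u$. So, for some integer $C$, we have $|\partial_u^ih(O)|\leq C^{i+1}i!$ for all $i$. For each $C$, this condition defines a closed nowhere dense subset of $E^\infty$.
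\end{proof}

\begin{remark}
Our classification concerns $G$-symmetric surfaces near $\xi_{g,1}$. The symmetry is used to solve \eqref{eq:hyp} along closed curvature lines without period conditions. We do not know whether special surfaces are dense among all closed isothermic surfaces of genus $g$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ber}
H.~Bernstein, \emph{Non-special, non-canal isothermic tori with spherical lines of curvature}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2245--2274.

\bibitem{BHeS}
A.I. Bobenko, S.~Heller, and N.~Schmitt, \emph{Constant mean curvature surfaces based on fundamental quadrilaterals}, Math. Phys. Anal. Geom. \textbf{24} (2021), Paper 37.

\bibitem{BHS}
A.I. Bobenko, T.~Hoffmann, and A.O. Sageman-Furnas, \emph{Isothermic tori with one family of planar curvature lines and area constrained hyperbolic elastica}, arXiv:2312.14956; \emph{Compact Bonnet pairs: isometric tori with the same curvatures}, Publ. Math. IH\'ES (2025).

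\bibitem{BPP}
C.~Bohle, G.P. Peters, and U.~Pinkall, \emph{Constrained Willmore surfaces}, Calc. Var. Partial Differential Equations \textbf{32} (2008), 263--277.

\bibitem{BS12}
F.E. Burstall and S.D. Santos, \emph{Special isothermic surfaces of type $d$}, J. London Math. Soc. (2) \textbf{85} (2012), 571--591; arXiv:1006.3175.

\bibitem{BS14}
F.E. Burstall and S.D. Santos, \emph{Formal conserved quantities for isothermic surfaces}, Geom. Dedicata \textbf{172} (2014), 191--205.

\bibitem{CGS}
J.~Cie\'sli\'nski, P.~Goldstein, and A.~Sym, \emph{Isothermic surfaces in $\mathbf E^3$ as soliton surfaces}, Phys. Lett. A \textbf{205} (1995), 37--43.

\bibitem{HHT}
L.~Heller, S.~Heller, and M.~Traizet, \emph{Complete families of embedded high genus CMC surfaces in the $3$-sphere}, arXiv:2108.10214.

\bibitem{Her}
U.~Hertrich-Jeromin, \emph{Introduction to M\"obius differential geometry}, London Math. Soc. Lecture Note Series, vol.~300, Cambridge University Press, 2003.

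\bibitem{Kap}
N.~Kapouleas, \emph{Compact constant mean curvature surfaces in Euclidean three-space}, J. Differential Geom. \textbf{33} (1991), 683--715.

\bibitem{KW}
N.~Kapouleas and D.~Wiygul, \emph{The index and nullity of the Lawson surfaces $\xi_{g,1}$}, Camb. J. Math. \textbf{8} (2020), 363--405; arXiv:1904.05812.

\bibitem{Kato}
T.~Kato, \emph{Perturbation theory for linear operators}, second edition, Springer, 1976.

\bibitem{Law}
H.B. Lawson, Jr., \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. (2) \textbf{92} (1970), 335--374.

\bibitem{MO}
V.A. Marchenko and I.V. Ostrovskii, \emph{Approximation of periodic by finite-zone potentials}, Selecta Math. Soviet. \textbf{6} (1987), 101--136.

\bibitem{Mor}
C.B. Morrey, Jr., \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. \textbf{80} (1958), 198--218.

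\bibitem{PS}
U.~Pinkall and I.~Sterling, \emph{On the classification of constant mean curvature tori}, Ann. of Math. (2) \textbf{130} (1989), 407--451.

\bibitem{Smy}
B.~Smyth, \emph{Soliton surfaces in the mechanical equilibrium of closed membranes}, Comm. Math. Phys. \textbf{250} (2004), 81--94.

\end{thebibliography}
\end{document}
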